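\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mH}{\mathcal{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Range conditions for a spherical mean transform and a cross product
identity for Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transform that averages a smooth function, supported in the closed
unit ball of $\RR^n$, over the spheres centered on the boundary of the ball. Its
range is known to be described by smoothness, support and orthogonality conditions.
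We give a short self-contained proof of this theorem, the same in all dimensions.
The orthogonality condition implies a cross product identity, which turns a division
by a Bessel function into a division by a Hankel function. The preimage is then
supplied by the Paley--Wiener theorem. Neither moment conditions nor boundary value
problems for the Darboux equation enter the proof.
\end{abstract}

\section{Introduction}\label{S:intro}

The spherical means of a function $f$ on $\RR^n$ are
$$\mR f(x,t):=\frac{1}{\omega_n}\int_S f(x+t\theta)\,dA(\theta),$$
where $S$ is the boundary of the unit ball $B$, $dA$ is its area measure, and
$\omega_n$ is its area. In thermoacoustic tomography \cite{KK1} one measures the
restriction $\mR_S f$ of $\mR f$ to the cylinder $\Gamma:=S\times(0,\infty)$. This
raises the question of which functions on $\Gamma$ have the form $\mR_S f$ with $f$
smooth and supported in $\overline B$.

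Ambartsoumian and Kuchment \cite{AmK} answered it for $n=2$, using smoothness,
support, orthogonality and moment conditions. Finch and Rakesh \cite{FR} treated a
related wave transform in odd dimensions, with no moment conditions. Agranovsky,
Kuchment and Quinto \cite{AKQ} described the range of $\mR_S$ in all dimensions,
keeping the moment conditions for even $n$.

The final form of the result, Theorem \ref{T:main} below, has no moment conditions.
We know of two proofs. Agranovsky, Finch and Kuchment \cite{AFK} deduce the moment
conditions from the other ones, with the help of lower bounds for Bessel functions
in the complex plane, and then apply the range theorem of \cite{AKQ}. Agranovsky and
Nguyen \cite{AN} start from another theorem of \cite{AKQ}, on the regularity at
$t=0$ of a backward solution of the Darboux equation. They show that its initial
value vanishes to infinite order on $S$, by analyzing a $2m\times2m$ linear system
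for the harmonics of each degree $m$, and conclude by unique continuation. Nguyen
\cite{Ng} carried this scheme over to spaces of constant curvature.

In this article we construct the Fourier transform of $f$ directly. On each spherical
harmonic it has to be a quotient $\mJ u/J_\mu$, where $\mJ u$ is the Fourier--Bessel
transform of the corresponding coefficient $u$ of the data. This quotient is hard to
control near the zeros of $J_\mu$, near the origin, and as $\mu\to\infty$. Our main
observation is that the orthogonality condition implies, in a few lines, that
\begin{equation}\label{E:cross}
\frac{\mJ u}{J_\mu}=\frac{\mH u}{H_\mu},
\end{equation}
where on the right all Bessel functions are replaced by Hankel functions. The right
hand side has none of the three difficulties. The proof uses only the Paley--Wiener
theorem, the completeness of the Dirichlet eigenfunctions, Sobolev embedding, and
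textbook formulas for $J_\mu$ and $H_\mu$.

Several ingredients come from earlier work. The two quotients in (\ref{E:cross}) go
back to the inversion formulas of Norton \cite{No} and of Norton and Linzer
\cite{NL}, where the data are assumed to be in the range; see \cite{KK1}. The
Paley--Wiener theorem is applied to one harmonic at a time in \cite{AmK,AKQ,AFK}.
That the vanishing of the data at $t=0$ makes the moment conditions redundant was
found in \cite{AFK}. Kuchment and Kunyansky \cite{KK2} divide by Hankel functions to
obtain a different range description, for data on $0<t\le1$, which includes moment
conditions. Closest to (\ref{E:cross}) are the cross product identities of Agrawal,
Ambartsoumian, Krishnan and Singhal \cite{AAKS1,AAKS2}. These authors derive them
from certain symmetry relations, obtain the orthogonality condition as a consequence,
and then quote Theorem \ref{T:main}. We go in the opposite direction, from the
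orthogonality condition to the identity, and from the identity to the theorem.

\section{Main result}\label{S:main}

Throughout, $p:=(n-2)/2$, $J_\alpha$ is the Bessel function of order $\alpha$, and
$j_\alpha(z):=z^{-\alpha}J_\alpha(z)$. The spaces $C_0^\infty(\overline B)$,
$C_0^\infty[0,2]$ and $C_0^\infty(S\times[0,2])$ consist of the smooth functions on
$\RR^n$, $\RR$ and $S\times\RR$ that are supported in the indicated closed sets.
Thus functions of the last two classes vanish to infinite order at $t=0$ and $t=2$.
Functions are complex valued; for real data, take the real part of the preimage.
The Fourier transform is $\widehat f(\xi)=\int f(y)e^{-iy\cdot\xi}dy$.

\subsection{Formulation of main result}

\begin{theorem}[\cite{AFK,AN}]\label{T:main}
A function $g$ on $\Gamma$ equals $\mR_S f$ for some $f\in C_0^\infty(\overline B)$
if and only if it satisfies the following two conditions.
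\begin{itemize}
\item[a)] {\bf Smoothness and support conditions:} $g\in C_0^\infty(S\times[0,2])$.
\item[b)] {\bf Orthogonality condition:} for each eigenfunction $\varphi$ of the
Dirichlet Laplacian in $B$, with eigenvalue $-\lambda^2$,
$$\int_\Gamma g(x,t)\,\partial_\nu\varphi(x)\,j_p(\lambda t)\,t^{n-1}\,dt\,dA(x)=0,$$
where $\partial_\nu$ is the outward normal derivative.
\end{itemize}
\end{theorem}

\noindent{\bf Remark:} As in \cite{AKQ}, condition b) can be written in terms of
spherical harmonics. Fix an orthonormal basis $\{Y_l\}$ of $L^2(S)$ consisting of
real spherical harmonics, let $m_l$ be the degree of $Y_l$, and put
$$g_l(t):=\int_S g(x,t)Y_l(x)\,dA(x),\qquad
\mJ u(\lambda):=\int_0^2u(t)J_p(\lambda t)\,t^{p+1}dt .$$
An orthogonal basis of $L^2(B)$ made of Dirichlet eigenfunctions is
\begin{equation}\label{E:eigen}
\varphi(r\theta)=r^{-p}J_{p+m_l}(\lambda r)Y_l(\theta),\qquad
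\lambda>0,\quad J_{p+m_l}(\lambda)=0 .
\end{equation}
For such $\varphi$, the integral in b) equals
$\lambda^{1-p}J'_{p+m_l}(\lambda)\,\mJ g_l(\lambda)$. Positive zeros of Bessel
functions are simple. Hence, given a), condition b) is equivalent to
\begin{itemize}
\item[b$'$)] for each $l$, the function $\mJ g_l$ vanishes at the positive zeros of
$J_{p+m_l}$.
\end{itemize}

\subsection{Fourier transform and necessity of the conditions}

For a spherical harmonic $Y$ of degree $m$, $r>0$ and $\theta\in S$, one has the
classical formula \cite[\S9.10]{AAR}
\begin{equation}\label{E:plane}
\int_S e^{ir\theta\cdot\eta}\,Y(\eta)\,dA(\eta)
=(2\pi)^{n/2}\,i^m\,r^{-p}J_{p+m}(r)\,Y(\theta).
\end{equation}
The case $Y=1$ shows that $(2\pi)^{n/2}|\xi|^{-p}\mJ u(|\xi|)$ is the Fourier
transform of $u(|y|)$. In particular, $\mJ$ is injective on $C_0^\infty[0,2]$.

Let $f\in C_0^\infty(\overline B)$ and $g=\mR_S f$. Condition a) holds because $f$
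vanishes with all its derivatives on $\{|y|\ge1\}$. For $x\in S$ and $\lambda>0$,
formula (\ref{E:plane}) with $Y=1$ and polar coordinates centered at $x$ give
\begin{align*}
\int_S\widehat f(\lambda\eta)\,e^{i\lambda x\cdot\eta}\,dA(\eta)
&=(2\pi)^{n/2}\int_{\RR^n}f(y)\,j_p(\lambda|x-y|)\,dy\\
&=(2\pi)^{n/2}\omega_n\lambda^{-p}\int_0^2g(x,t)J_p(\lambda t)\,t^{p+1}dt .
\end{align*}
Multiply by $Y_l(x)$, integrate over $S$, and use (\ref{E:plane}) on the left. The
result is
\begin{equation}\label{E:slice}
\omega_n\,\mJ g_l(\lambda)
=i^{m_l}J_{p+m_l}(\lambda)\int_S\widehat f(\lambda\eta)\,Y_l(\eta)\,dA(\eta).
\end{equation}
This implies b$'$), so the conditions of Theorem \ref{T:main} are necessary.

\subsection{Extendibility for the Darboux equation as a corollary}

Let $\mB:=\partial_t^2+\frac{n-1}{t}\partial_t$. The function $G=\mR f$ solves the
Darboux equation $\mB G=\Delta_xG$ with $G(x,0)=f(x)$ and $G_t(x,0)=0$
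\cite[Ch.~VI]{CH}. In \cite{AN}, Theorem \ref{T:main} is derived from the next
statement. Here it is a consequence, and it is not used later.

\begin{cor}\label{C:extend}
Let $G\in C^\infty(\overline B\times[0,\infty))$ solve the Darboux equation, with
$G_t(x,0)=0$ and $G=0$ for $t>2$. If $g=G|_\Gamma$ satisfies a), then $G$ is the
restriction of a global solution $\mR f$ with $f\in C_0^\infty(\overline B)$.
\end{cor}

\begin{proof}
Integration by parts shows that $w(x)=\int_0^2G(x,t)j_p(\lambda t)t^{n-1}dt$ solves
$\Delta w=-\lambda^2w$. Green's formula for $w$ and $\varphi$ gives b), so
$g=\mR_S f$. The same transform of $G-\mR f$ solves this equation with zero boundary
values. It therefore vanishes for $\lambda>0$ outside a discrete set, and by
continuity for all $\lambda>0$. Since $\mJ$ is injective, $G=\mR f$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

It remains to prove sufficiency. Let $H_\alpha=H^{(1)}_\alpha$ be the Hankel function
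of the first kind, which has no positive zeros, and put
$$\mH u(\lambda):=\int_0^2u(t)H_p(\lambda t)\,t^{p+1}dt .$$
We need two propositions. The first solves the problem for a single harmonic.

\begin{prop}\label{P:one}
Let $Y$ be one of the $Y_l$, let $m$ be its degree, and let $\mu=p+m$. Suppose that
$u\in C_0^\infty[0,2]$ and that $\mJ u$ vanishes at the positive zeros of $J_\mu$.
Then
\begin{equation}\label{E:f}
\widehat f(\lambda\eta)=\omega_n\,i^{-m}\,
\frac{\mH u(\lambda)}{H_\mu(\lambda)}\,Y(\eta),\qquad\lambda>0,\ \eta\in S,
\end{equation}
defines a function $f\in C_0^\infty(\overline B)$, and $\mR_S f(x,t)=u(t)Y(x)$.
\end{prop}

The second bounds this solution, uniformly in $m$, in the Sobolev norms
$\|f\|_s^2:=\int(1+|\xi|^2)^s|\widehat f(\xi)|^2d\xi$. Note that $\mB$ maps each of
$C_0^\infty[0,2]$ and $C_0^\infty(S\times[0,2])$ into itself.

\begin{prop}\label{P:sum}
If $m\ge2$, the function $f$ of Proposition \ref{P:one} satisfies
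$$\|f\|_s\le C\,\|(1-\mB)^{s+n}u\|_{L^2(0,2)},\qquad s=0,1,2,\dots,$$
where $C$ depends only on $n$ and $s$.
\end{prop}

Both are proved in Section \ref{S:props}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $g$ satisfy a) and b$'$). Proposition \ref{P:one} gives functions
$f_l\in C_0^\infty(\overline B)$ with $\mR_S f_l=g_lY_l$. By (\ref{E:f}), they are
pairwise orthogonal in every Sobolev space. Proposition \ref{P:sum} and Bessel's
inequality on $S$ yield
$$\sum_{m_l\ge2}\|f_l\|_s^2\le C^2\,\|(1-\mB)^{s+n}g\|^2_{L^2(\Gamma)}<\infty,$$
and only finitely many $l$ have $m_l<2$. So $f=\sum_lf_l$ converges in every Sobolev
space, and hence uniformly with all derivatives. Therefore
$f\in C_0^\infty(\overline B)$ and $\mR_S f=\sum_lg_lY_l=g$.
\end{proof}

\section{Proofs of the propositions}\label{S:props}

We first list the standard facts that will be used. Fix $\alpha\ge-1/2$. The
functions $J_\alpha$ and $H_\alpha$ are holomorphic on the Riemann surface of
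$\log z$. They are independent solutions of Bessel's equation
$z^2w''+zw'+(z^2-\alpha^2)w=0$, so they have no common zero there. Write
$\Pi:=\{z\ne0:\ 0\le\arg z\le\pi\}$. By \cite[\S\S10.11, 10.14, 10.17, 10.7]{DLMF},
\begin{gather}
J_\alpha(e^{i\pi}z)=e^{i\pi\alpha}J_\alpha(z),\qquad
H_\alpha(e^{i\pi}z)=e^{-i\pi\alpha}\big(H_\alpha(z)-2J_\alpha(z)\big),\label{E:turn}\\
|J_\alpha(z)|\le C_\alpha|z|^\alpha e^{\Im z},\qquad z\in\Pi,\label{E:J}\\
H_\alpha(z)=\sqrt{\frac{2}{\pi z}}\;e^{i(z-\pi\alpha/2-\pi/4)}
\big(1+O(|z|^{-1})\big),\qquad z\to\infty,\label{E:Hinf}\\
|H_\alpha(z)|\sim c_\alpha|z|^{-|\alpha|}\ \ (\alpha\ne0),\qquad
|H_0(z)|\sim c_0\log\frac1{|z|},\qquad z\to0.\label{E:H0}
\end{gather}
Here $c_\alpha>0$, and (\ref{E:Hinf}), (\ref{E:H0}) hold uniformly for
$-\pi/2\le\arg z\le\pi$. In particular, $|H_p(z)|\le C(1+|z|^{-p-1})$ in $\Pi$.

Now let $u\in C_0^\infty[0,2]$. The kernels $t^{-p}J_p(\lambda t)$ and
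$t^{-p}H_p(\lambda t)$ solve $\mB w=-\lambda^2w$. As $t\to0$, they and their
derivatives grow at most like a power of $1/t$, locally uniformly in $\lambda$,
while $u$ vanishes to infinite order. Hence $\mJ u$ and $\mH u$ are holomorphic on
the Riemann surface of $\log\lambda$, and the pair $(\mJ u,\mH u)$ obeys
(\ref{E:turn}) with $\alpha=p$. Moreover, $\mB$ is symmetric with respect to
$t^{n-1}dt$, and integration by parts leaves no boundary terms. So replacing $u$ by
$(1-\mB)^Nu$ multiplies both transforms by $(1+\lambda^2)^N$. The bounds on $J_p$
and $H_p$ then give, for $\lambda\in\Pi$ and $N=0,1,2,\dots$,
\begin{align}
|1+\lambda^2|^N\,|\mJ u(\lambda)|
&\le C\,|\lambda|^pe^{2\Im\lambda}\,\|(1-\mB)^Nu\|_{L^2(0,2)},\label{E:Ju}\\
|1+\lambda^2|^N\,|\mH u(\lambda)|
&\le C\,(1+|\lambda|^{-p-1})\,\|(1-\mB)^Nu\|_{L^2(0,2)},\label{E:Hu}
\end{align}
where $C$ depends only on $n$.

\subsection{Proof of Proposition \ref{P:one}}

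We apply twice the following well known form of the Paley--Wiener theorem.

\begin{lemma}\label{L:PW}
Let $F$ be holomorphic in $\CC\setminus\{0\}$, with $F(-\lambda)=(-1)^mF(\lambda)$.
Suppose that in $\Pi$
$$F(\lambda)=O(|\lambda|^{m-1})\ \text{ as }\lambda\to0,\qquad
F(\lambda)=O(|\lambda|^{-N}e^{\Im\lambda})\ \text{ as }\lambda\to\infty,$$
for every $N$. Then $F(\lambda)Y(\eta)=\widehat f(\lambda\eta)$, $\lambda>0$,
$\eta\in S$, for some $f\in C_0^\infty(\overline B)$.
\end{lemma}

\begin{proof}
The function $\lambda^{-m}F(\lambda)$ is even and has at most a simple pole at $0$,
so it has no pole. Thus $F(\lambda)=\lambda^mE(\lambda^2)$, where $E$ is entire and
$|E(\lambda^2)|\le Ce^{|\Im\lambda|}$. Let $P$ be the homogeneous polynomial of
degree $m$ that equals $Y$ on $S$, and put $\Phi(\zeta):=P(\zeta)E(\zeta\cdot\zeta)$
for $\zeta\in\CC^n$. Then $\Phi(\lambda\eta)=F(\lambda)Y(\eta)$. If
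$\lambda^2=\zeta\cdot\zeta$, then
$$2(\Im\lambda)^2=|\lambda^2|-\Re(\lambda^2)
\le|\zeta|^2-\Re(\zeta\cdot\zeta)=2|\Im\zeta|^2 .$$
Hence $|\Phi(\zeta)|\le C(1+|\zeta|)^me^{|\Im\zeta|}$. An entire function with this
bound is the Fourier transform of a distribution supported in $\overline B$
\cite[Theorem 7.3.1]{Ho}. This distribution is smooth, since $\Phi$ decreases
rapidly on $\RR^n$.
\end{proof}

We now prove (\ref{E:cross}). Consider the cross product
$$D:=H_\mu\,\mJ u-J_\mu\,\mH u .$$
Since $\mu-p=m$, formula (\ref{E:turn}) gives
$$D(e^{i\pi}\lambda)
=(-1)^m\big[(H_\mu-2J_\mu)\,\mJ u-J_\mu\,(\mH u-2\mJ u)\big](\lambda)
=(-1)^mD(\lambda).$$
So $D$ is single valued in $\CC\setminus\{0\}$ and has the parity of $m$. As
$\lambda\to\infty$ in $\Pi$, both terms of $D$ are $O(|\lambda|^{-N}e^{\Im\lambda})$
for every $N$: the first by (\ref{E:Hinf}) and (\ref{E:Ju}), the second by
(\ref{E:J}) and (\ref{E:Hu}). As $\lambda\to0$, they grow at most like a power of
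$1/|\lambda|$. Thus Lemma \ref{L:PW} applies to $\lambda^{2k}D(\lambda)$ for a large
integer $k$, and provides $q\in C_0^\infty(\overline B)$ with
$$\widehat q(\lambda\eta)=\lambda^{2k}D(\lambda)Y(\eta).$$

The function $q$ is orthogonal to all the eigenfunctions (\ref{E:eigen}). Indeed, by
the complex conjugate of (\ref{E:plane}), such an eigenfunction has the form
$\varphi(x)=c\int_Se^{-i\lambda x\cdot\eta}Y_l(\eta)\,dA(\eta)$, so that
$$\int_Bq\varphi\,dx=c\int_S\widehat q(\lambda\eta)Y_l(\eta)\,dA(\eta)
=c\,\lambda^{2k}D(\lambda)\int_SYY_l\,dA .$$
If $Y_l\ne Y$, the last integral is zero. If $Y_l=Y$, then $J_\mu(\lambda)=0$, so
$\mJ u(\lambda)=0$ by hypothesis, and $D(\lambda)=0$. The eigenfunctions are
complete, so $q=0$. Hence $D\equiv0$, which is (\ref{E:cross}).

Let $F=\mJ u/J_\mu=\mH u/H_\mu$. This function has no poles, because $J_\mu$ and
$H_\mu$ have no common zero. The first quotient and (\ref{E:turn}) show that
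$F(e^{i\pi}\lambda)=(-1)^mF(\lambda)$. The second quotient, together with
(\ref{E:Hinf}), (\ref{E:H0}) and (\ref{E:Hu}), shows that in $\Pi$
$$F(\lambda)=O(|\lambda|^{\mu-p-1})\ \text{ as }\lambda\to0,\qquad
F(\lambda)=O(|\lambda|^{-N}e^{\Im\lambda})\ \text{ as }\lambda\to\infty,$$
for every $N$. Since $\mu-p-1=m-1$, Lemma \ref{L:PW} applies to $F$. Thus
(\ref{E:f}) defines a function $f\in C_0^\infty(\overline B)$.

Finally, let $g=\mR_S f$. By (\ref{E:slice}), $\mJ g_l=J_\mu F=\mJ u$ if $Y_l=Y$, and
$\mJ g_l=0$ otherwise. As $\mJ$ is injective, $g=uY$. \qed

\medskip
\noindent{\bf Remark:} The proof still works if the hypothesis is omitted at finitely
many zeros $\lambda_1,\dots,\lambda_r$ of $J_\mu$: in the definition of $q$, insert
the factor $\prod_j(\lambda^2-\lambda_j^2)$. So, for each $l$, any finite number of
the conditions in b$'$) can be dropped, just as the moment conditions can.

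\subsection{Proof of Proposition \ref{P:sum}}

Uniformity in $m$ comes from a classical inequality \cite[\S13.74]{Wa}, of which we
include an elementary proof.

\begin{lemma}\label{L:lower}
If $\mu>1/2$ and $\lambda>0$, then $|H_\mu(\lambda)|^2\ge2/(\pi\lambda)$.
\end{lemma}

\begin{proof}
Let $v(z)$ be the factor $1+O(|z|^{-1})$ in (\ref{E:Hinf}) for $\alpha=\mu$, and let
$a=\mu^2-1/4>0$. Bessel's equation becomes $z^2(v''+2iv')=av$. On the positive axis
this gives
$$\frac{d}{d\lambda}\Big(\lambda^2|v'|^2-a|v|^2\Big)=2\lambda|v'|^2\ge0 .$$
Cauchy's estimate for $v-1$ in the disk $|z-\lambda|\le\lambda/2$ shows that
$v'(\lambda)=O(\lambda^{-2})$ as $\lambda\to\infty$. So the expression in parentheses
tends to $-a$, and therefore never exceeds $-a$. Hence $|v|\ge1$.
\end{proof}

If $m\ge2$, then $\mu>1/2$. Since $2p+2=n$, Lemma \ref{L:lower} and (\ref{E:Hu}) give
\begin{align*}
\|f\|_s^2&=\omega_n^2\int_0^\infty(1+\lambda^2)^s\,
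\frac{|\mH u(\lambda)|^2}{|H_\mu(\lambda)|^2}\,\lambda^{n-1}d\lambda\\
&\le C\,\|(1-\mB)^Nu\|^2_{L^2(0,2)}
\int_0^\infty(1+\lambda^2)^{s-2N}(1+\lambda^n)\,d\lambda ,
\end{align*}
where $C$ depends only on $n$. The last integral is finite for $N=s+n$. This proves
Proposition \ref{P:sum}, and with it Theorem \ref{T:main}. \qed

\end{document}
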